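\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\pa}[1]{\left( #1\right)}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Lieb--Robinson bounds via spacelike paths]{Lieb--Robinson bounds for Bose--Hubbard Hamiltonians via spacelike paths}
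\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider information propagation for Bose--Hubbard type Hamiltonians in $d$ dimensions. For initial states of controlled density, Kuwahara, Vu, and Saito bounded the Lieb--Robinson velocity by $t^{d-1}$ up to logarithms, and Elgart and Lemm recently shortened the proof. We give a much shorter proof, which needs no truncation of the Hamiltonian, no moment bounds, and no iteration over short time intervals. We expand the dynamics into paths whose non-consecutive steps are too far apart for a boson to travel between them, and we bound each path using exponential weights. The resulting estimate is also stronger. For states with at most $q$ bosons per site, the light cone has radius $O(qt^d)$, without logarithmic corrections, and the error outside it decays faster than exponentially in the distance.
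\end{abstract}
\maketitle

\section{Introduction}

In a quantum spin system with short-range interactions, information travels at a bounded speed. This is the content of the Lieb--Robinson bound \cite{LR72}: after time $t$, a local observable is approximated, with exponentially small error, by one whose support has grown by a distance $O(|t|)$. The speed is proportional to the norm of the local terms in the Hamiltonian.

For lattice bosons these norms are infinite, and without restrictions on the model, signals can accelerate exponentially \cite{EG09}. We consider \emph{Bose--Hubbard type Hamiltonians}, which consist of finite-range hopping and a finite-range interaction that depends only on the occupation numbers. For these, the strength of a hopping term is set by the number of bosons on its two sites. One therefore looks for bounds that hold for initial states of controlled density. Propagation bounds in this setting were obtained in, among others, \cite{SHOE11,KS21,YL22,FLS22,RSK26}; see \cite{LRu26} for a review. In one dimension, Yin and Lucas \cite{YL22} proved a linear light cone for finite-density states.

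In general dimension $d$, Kuwahara, Vu, and Saito \cite{KVS24} proved that the light cone has radius $|t|^d$ up to logarithmic corrections. They also constructed a time-dependent protocol that attains this power, by collecting about $|t|^{d-1}$ bosons per site along a line. Their proof is long. The simplest proof known to us is the recent one of Elgart and Lemm \cite{EL26}, and it is the work closest to ours. They bound high moments of a weighted number operator, truncate the Hamiltonian, and reduce the problem to balls and short time intervals. They then expand radially, sort the shells into good and bad ones according to their occupation, and estimate blocks of good shells by a further weighted argument. The shorter argument in \cite{LRu26} gives only the radius $|t|^{d+1+\epsilon}$.

In the present work we prove the main theorem of \cite{EL26}, in a stronger form and without these steps. The idea is as follows. A signal that covers a distance $L\gg|t|$ needs $n\sim L$ hops, and the time ordering of these hops gives a factor $|t|^n/n!$. An exponential weight $e^{\lambda\times(\text{boson number})}$ bounds a hopping term by $C/\lambda$. The same weight can pay for all $n$ hops, provided that no boson is present at many of them. We arrange this by deleting, after each hop, all hopping terms in its forward cone, where the cone is defined by the speed of the \emph{particles}. Non-consecutive hops are then spacelike separated. The bosons that can reach some hop start in a tube of volume $O(n\jt^{d-1})$ around the path, where $\jt=1+|t|$. If there are initially at most $q$ bosons per site, the choice $1/\lambda=q\jt^{d-1}$ makes the weight of the initial state at most $C^n$. The total is $(Cq\jt^d)^n/n!$.

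Several ingredients come from earlier work. Expansions into irreducible paths are due to Chen and Lucas \cite{CL21}. Their derivation by an iterated Duhamel formula is from \cite{MLL25} (see also \cite{RWW26}), and was first used for bosons in \cite{EL26}. Weighted number operators with a moving profile appear in \cite{FLS22}, and ones with exponential tails in \cite{EL26}. Conjugation by the exponential of a weighted number operator is a many-body form of the Combes--Thomas method \cite{CT73}, which was applied to particle transport in \cite{FLSZ25}. Yin and Lucas \cite{YL22} place the weight $e^{-\mu N/2}$ on both sides of an operator, and in one dimension they offset its exponential cost by superexponential decay, as we do. The role of the boson number near a one-dimensional path was identified in \cite{KVS24}. What appears to be new is the deletion of cones, together with the choice of a separate weight for each space-time path.

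The proof of the main result occupies Sections \ref{sec:transport}--\ref{sec:path} and uses no outside results. Section \ref{sec:cor} treats states whose occupation numbers are unbounded.

\section{Setup and main results}

Let $G$ be a finite subgraph of $\Z^d$ with vertex set $\cV$. On the bosonic Fock space over $\cV$ we have the creation and annihilation operators $b_x^*,b_x$, the number operators $n_x=b_x^*b_x$, and $N=\sum_xn_x$. An observable is supported on $X\subset\cV$ if it acts as the identity on the tensor factor belonging to $\cV\setminus X$.

\subsection{Hamiltonian and dynamics}\label{ss:ham}

Fix a range $D\in\N=\{1,2,\dots\}$ and a number $J>0$. A \emph{bond} is a set $Z=\{x,y\}$ of two distinct sites at graph distance at most $D$. We consider
\begin{equation}\label{eq:H}
H(t)=\sum_{Z}h_Z(t)+\sum_SV_S(t),\qquad h_Z(t)=J_Z(t)\,b_x^*b_y+\overline{J_Z(t)}\,b_y^*b_x,
\end{equation}
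under the following assumptions.
\begin{itemize}
\item The first sum runs over bonds. The amplitudes $J_Z$ are measurable, and we have $\sum_{Z\ni x}|J_Z(t)|\le J$ for all $x$ and $t$.
\item The second sum runs over sets $S$ of graph diameter at most $D$. Each $V_S(t)$ is a real function of $(n_x)_{x\in S}$ that is locally integrable in $t$. No bound on its size is assumed.
\end{itemize}
This class contains the Hamiltonians of \cite{EL26}, whose normalization allows the choice $J=2(2D+1)^d$. The class is preserved if any hopping terms are switched off during any measurable sets of times.

The Hamiltonian commutes with $N$, and the eigenspaces of $N$ are finite-dimensional. Hence $i\partial_uU(u,s)=H(u)U(u,s)$, $U(s,s)=1$, defines a unitary propagator. As in \cite{EL26}, we set
\[
\tau_{s,u}A=U(s,u)AU(s,u)^*=U(u,s)^*AU(u,s),\qquad s,u\in\R.
\]
Note that $\tau_{s,u}$ equals the map $\tau_{0,|u-s|}$ of the Hamiltonian $w\mapsto\epsilon H(s+\epsilon w)$, where $\epsilon$ is the sign of $u-s$, and this Hamiltonian is in the same class. So it makes no difference whether the results are stated for $\tau_{t,0}$ or for $\tau_{0,t}$, and in the proof we may take $t>0$.

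\subsection{Notation}

We write $\dist(x,y)$ for the graph distance \emph{divided by $D$}, so that bonds have length at most $1$. It is infinite between different components of $G$. The distance between two sets is the minimum over their points. The set of sites within graph distance $R$ of $Y$ is denoted by $[Y]_R$; thus
\[
[Y]_{DL}=\{x:\dist(x,Y)\le L\}.
\]
The letter $C$ stands for constants that depend only on $d,D,J$ and may change from line to line. Since $G$ is a subgraph of $\Z^d$, for every $X\subset\cV$ and $R\ge0$,
\begin{equation}\label{eq:vol}
\text{at most $C|X|(1+R)^d$ sites or bonds have $\dist(\,\cdot\,,X)\le R$.}
\end{equation}
For $q\in\N$ we put $\Pi_q(X)=\prod_{x\in X}\chi_{n_x\le q}$ and $\Pi_q=\Pi_q(\cV)$.

Given $Y\subset\cV$ and $L>0$, let $H^L(t)$ be obtained from $H(t)$ by dropping all $h_Z$ with $Z\not\subset[Y]_{DL}$. We denote its dynamics by $\tau^L$.

\subsection{Main results}

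\begin{theorem}[Main result]\label{thm:main}
There is a constant $C_0\ge4$, depending only on $d,D,J$, with the following property. Let $A_Y$ be a bounded observable supported on $Y\subset\cV$, let $q\in\N$ and $t\in\R$, and let $L\ge C_0q\jt^d$. Then $\tau^L_{t,0}A_Y$ is supported on $[Y]_{D(L+1)}$, and
\begin{equation}\label{eq:main}
\norm{\Pi_q\pa{\tau_{t,0}A_Y-\tau^L_{t,0}A_Y}\Pi_q}\le |Y|\norm{A_Y}\pa{\frac{C_0\,q\jt^{d-1}|t|}{L}}^{L/4}.
\end{equation}
\end{theorem}

\begin{remark}[Light cone shape]
The velocity in \eqref{eq:main} is $C_0q\jt^{d-1}$. The protocol of \cite{KVS24} shows that the power of $t$ cannot be lowered. The removal of logarithmic corrections was raised as a problem in \cite{KVS24}, and \eqref{eq:main} achieves it for the two-sided norm used in \cite{EL26}. We make no claim about the one-sided norm used in \cite{KVS24}.
\end{remark}

The main theorem of \cite{EL26} is an immediate consequence.

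\begin{corollary}[The Elgart--Lemm bound]\label{cor:EL}
There are constants $C,c,M_0>0$, depending only on $d,D,J$, with the following property. Let $q,r\in\N$, $L/(r+2)\in\N$, and $M\ge M_0$. Put $\ell=\lceil\ln r\rceil$ and $Q=\lceil Mqr^d\ell^2\rceil$, and assume that
\[
r\ge C\jt,\qquad L\ge CMq\jt r^{d-1}\ell^8.
\]
Then for every $A_Y$ supported on $Y$ with $\norm{A_Y}=1$, there is an observable $A_Y(t)$ supported on $[Y]_{D(L+1)}$ such that
\[
\norm{\Pi_q\pa{\tau_{t,0}A_Y-A_Y(t)}\Pi_q}\le C|Y|\langle L\rangle^d\jt^2Q^2r^d\pa{\pa{\frac e\ell}^r+e^{-cr^d}}.
\]
\end{corollary}

\begin{proof}
Take $C=C_0$, $c=M_0=1$, and $A_Y(t)=\tau^L_{t,0}A_Y$. The assumptions give $\ell\ge1$, $L\ge r$, and $L\ge C_0q\jt^d\ell^8$. By \eqref{eq:main}, the left side is at most $|Y|\ell^{-2L}\le|Y|(e/\ell)^r$.
\end{proof}

Next, let $\rho$ be a density matrix that satisfies, for some $\kappa>0$,
\begin{equation}\label{eq:density}
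K=\sup_{x\in\cV}\tr\pa{\rho\,e^{n_x^\kappa}}<\infty.
\end{equation}
The following result is proved in \cite{EL26} with the exponent $8+2/\kappa$ in place of $1/\kappa$.

\begin{corollary}[Initial states of controlled density]\label{cor:density}
For every $p>0$ there is a constant $C_p$, depending only on $p,\kappa,K,d,D,J$, such that for $|t|\ge2$, $L\ge C_p|t|^d(\ln|t|)^{1/\kappa}$, and every bounded $A_Y$ supported on $Y$,
\[
\norm{\rho^{1/2}\pa{\tau_{t,0}A_Y-\tau^L_{t,0}A_Y}\rho^{1/2}}_1\le C_p|Y|\norm{A_Y}|t|^{-p}.
\]
\end{corollary}

\section{Bounds on particle transport}\label{sec:transport}

The finite-rank projection $P=\chi_{N\le q|\cV|}$ satisfies $P\Pi_q=\Pi_q$, and it commutes with all hopping terms, propagators, and number operators. In the proof of \eqref{eq:main} we may therefore compress every operator to the range of $P$. We do so throughout Sections \ref{sec:transport}--\ref{sec:path}, so that all computations involve matrices. Statements about supports refer to the operators before compression. They are used only to conclude that $h_Z$ commutes with an operator supported outside $Z$, and this remains true after compression.

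For a function $f:\cV\to\R$ and an operator $O$, define
\[
\hat f=\sum_{x\in\cV}f(x)n_x,\qquad \norm O_f=\big\|e^{-\hat f}Oe^{-\hat f}\big\|.
\]
The weight $e^{\hat f}$ commutes with every $V_S$. For a bond $Z=\{x,y\}$,
\begin{equation}\label{eq:conj}
e^{\hat f}h_Ze^{-\hat f}=e^{\delta}J_Z\,b_x^*b_y+e^{-\delta}\,\overline{J_Z}\,b_y^*b_x,\qquad\delta=f(x)-f(y).
\end{equation}
We fix the speed
\[
v=4J.
\]
We call a function $f=f(s,x)$ \emph{admissible} if it is continuously differentiable in $s$, takes values in $[0,2]$, and satisfies
\begin{equation}\label{eq:adm}
|f(s,x)-f(s,y)|\le-\frac2v\,\partial_sf(s,x)\qquad\text{whenever }\dist(x,y)\le1.
\end{equation}
The case $y=x$ says that $\partial_sf\le0$. We write $f(s)$ for $f(s,\cdot)$.

\begin{proposition}[Particle transport]\label{prop:transport}
Let $f$ be admissible. For every Hamiltonian of the form \eqref{eq:H}, every operator $O$, and $s\le u$,
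\[
\norm{\tau_{s,u}O}_{f(s)}\le\norm O_{f(u)}.
\]
\end{proposition}

\begin{proof}
It suffices to show that $\|e^{\hat f(u)}U(u,s)e^{-\hat f(s)}\|\le1$. This holds if, for every vector $\psi$, the norm of $\varphi=e^{\hat f(u)}U(u,s)\psi$ is nonincreasing in $u$. For almost every $u$,
\[
\frac12\partial_u\norm\varphi^2=\sum_x\partial_uf(u,x)\norm{b_x\varphi}^2+\sum_Z\im\big\langle\varphi,e^{\hat f(u)}h_Z(u)e^{-\hat f(u)}\varphi\big\rangle .
\]
By \eqref{eq:conj}, the term of the bond $Z=\{x,y\}$ equals
\[
2\sinh(\delta)\,\im\big(J_Z\langle b_x\varphi,b_y\varphi\rangle\big)\le2|\delta|\,|J_Z|\pa{\norm{b_x\varphi}^2+\norm{b_y\varphi}^2},
\]
where we used that $|\sinh\delta|\le2|\delta|$ for $|\delta|\le2$. By \eqref{eq:adm}, the total coefficient of $\norm{b_x\varphi}^2$ is therefore at most $(1-4J/v)\,\partial_uf(u,x)=0$.
\end{proof}

A hopping term can be paid for by raising the weight on its bond.

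\begin{lemma}[Cost of one hop]\label{lem:hop}
Let $f,g:\cV\to[0,2]$ satisfy $g\ge f$ everywhere and $g\ge f+\mu$ on the bond $Z$, where $\mu>0$. Then for every operator $O$ and every $s$,
\[
\norm{[h_Z(s),O]}_g\le\frac{4eJ}\mu\norm O_f.
\]
\end{lemma}

\begin{proof}
Let $Z=\{x,y\}$. Since $(n_x+1)n_y\le(n_x+n_y)^2$, we have $\norm{b_x^*b_y\psi}\le\norm{(n_x+n_y)\psi}$, and likewise with $x$ and $y$ exchanged. So \eqref{eq:conj} gives
\[
\big\|e^{\hat f}h_Ze^{-\hat g}\big\|\le2e^2J\big\|(n_x+n_y)e^{\hat f-\hat g}\big\|\le2e^2J\sup_{m\ge0}me^{-\mu m}=\frac{2eJ}\mu.
\]
Now write $e^{-\hat g}Oh_Ze^{-\hat g}=e^{\hat f-\hat g}\,\big(e^{-\hat f}Oe^{-\hat f}\big)\,\big(e^{\hat f}h_Ze^{-\hat g}\big)$ and use $\|e^{\hat f-\hat g}\|\le1$. The term $h_ZO$ is treated by taking adjoints.
\end{proof}

\section{Duhamel expansion}\label{sec:expansion}

As explained in Section \ref{ss:ham}, it suffices to estimate $\tau_{0,t}A_Y-\tau^L_{0,t}A_Y$ for $t>0$. The expansion rests on the familiar fact that the commuting terms $V_S$ can enlarge a support only once.

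\begin{lemma}\label{lem:support}
Suppose that $A$ is supported on $X$ and that, at all times between $s$ and $u$, $h_Z=0$ for every bond $Z\not\subset X$. Then $\tau_{s,u}A$ is supported on $[X]_D$.
\end{lemma}

\begin{proof}
A term $V_S$ with $S\cap X=\emptyset$ commutes with $A$ and with every term of the Hamiltonian at all of these times. Dropping such terms does not change $\tau_{s,u}A$. All remaining terms act within $[X]_D$.
\end{proof}

Applied to $H^L$ and $X=[Y]_{DL}$, the lemma proves the support statement in Theorem \ref{thm:main}.

\subsection{Spacelike paths}

A \emph{hop} is a pair $z=(Z,s)$ of a bond and a time $s\in[0,t]$. Integrating over hops means summing over the bond and integrating over the time. For a measurable set $\Omega$ of hops, let $\tau^\Omega$ be the dynamics obtained by switching off $h_Z(s)$ whenever $(Z,s)\notin\Omega$. If $\Omega'\subset\Omega$, then differentiating $\tau^\Omega_{s,u}\tau^{\Omega'}_{u,t}A_Y$ in $u$ gives Duhamel's formula
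\begin{equation}\label{eq:duhamel}
\tau^\Omega_{s,t}A_Y-\tau^{\Omega'}_{s,t}A_Y=\int_{(Z,u)\in\Omega\setminus\Omega',\ u\ge s}\tau^\Omega_{s,u}\,i\big[h_Z(u),\tau^{\Omega'}_{u,t}A_Y\big].
\end{equation}
The \emph{forward cone} of a hop is
\[
\cC(Z,s)=\big\{(Z',u):\ u\ge s,\ \dist(Z,Z')\le1+v(u-s)\big\}.
\]
Let $\Omega_0$ be the set of all hops, and let $\Omega_1$ be the set of hops whose bond lies in $[Y]_{DL}$. Thus $\tau^{\Omega_0}=\tau$ and $\tau^{\Omega_1}=\tau^L$. Given hops $z_j=(Z_j,s_j)$, $j=1,2,\dots$, we define recursively
\[
\Omega_{j+1}=\Omega_j\setminus\cC(z_j),\qquad j\ge1.
\]
We call $\gamma=(z_1,\dots,z_n)$ a \emph{path} if
\[
z_1\notin\Omega_1,\qquad\dist(Z_1,Y)\le L+1,\qquad z_{j+1}\in\Omega_j\cap\cC(z_j)\quad(1\le j<n),
\]
and we write $\Gamma_n$ for the set of paths with $n$ hops. Along a path the times are nondecreasing, and
\begin{align}
\dist(Z_j,Z_{j+1})&\le1+v(s_{j+1}-s_j),\label{eq:near}\\
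\dist(Z_j,Z_k)&>1+v(s_k-s_j)\qquad\text{for }k\ge j+2.\label{eq:far}
\end{align}
The spacelike separation \eqref{eq:far} holds because $z_k\in\Omega_{k-1}\subset\Omega_{j+1}$, and $\Omega_{j+1}$ is disjoint from $\cC(z_j)$.

\subsection{The expansion}

To a path $\gamma\in\Gamma_n$ we attach the nested commutator $O_\gamma=\tau_{0,s_1}O_1$, where $s_{n+1}=t$, $O_{n+1}=A_Y$, and
\begin{equation}\label{eq:nested}
O_j=i\big[h_{Z_j}(s_j),\,\tau^{\Omega_j}_{s_j,s_{j+1}}O_{j+1}\big],\qquad j=n,\dots,1.
\end{equation}

\begin{proposition}[Path expansion]\label{prop:expansion}
If $L\ge2vt$, then for $1\le n\le\lceil L/4\rceil$,
\begin{equation}\label{eq:expansion}
\tau_{0,t}A_Y-\tau^L_{0,t}A_Y=\int_{\gamma\in\Gamma_n}O_\gamma .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, apply \eqref{eq:duhamel} to $\Omega_1\subset\Omega_0$. Hops with $\dist(Z_1,Y)>L+1$ do not contribute, because $\tau^L_{s_1,t}A_Y$ is supported on $[Y]_{D(L+1)}$.

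Assume \eqref{eq:expansion} for some $n<\lceil L/4\rceil$, so that $n<L/4$, and fix $\gamma\in\Gamma_n$. Bonds have length at most $1$. Hence $\dist(Z_1,Y)>L-1$, and by \eqref{eq:near} the step from $Z_j$ to $Z_{j+1}$ lowers the distance to $Y$ by at most $2+v(s_{j+1}-s_j)$. This gives
\[
\dist(Z_n,Y)>L-1-2(n-1)-vt>1.
\]
So the set $X=\{x:\dist(x,Z_n)>1\}$ contains $Y$. It also contains the bond of every hop in $\Omega_{n+1}$ at a time $u\ge s_n$, since the cone $\cC(z_n)$ has been deleted. By Lemma \ref{lem:support}, $\tau^{\Omega_{n+1}}_{s_n,t}A_Y$ is supported on $[X]_D$, which is disjoint from $Z_n$. The innermost commutator of $O_\gamma$ can therefore be written as
\[
O_n=i\big[h_{Z_n}(s_n),\ \tau^{\Omega_n}_{s_n,t}A_Y-\tau^{\Omega_{n+1}}_{s_n,t}A_Y\big].
\]
By \eqref{eq:duhamel}, the difference on the right is an integral over $z_{n+1}\in\Omega_n\setminus\Omega_{n+1}=\Omega_n\cap\cC(z_n)$. Inserting it gives \eqref{eq:expansion} for $n+1$.
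\end{proof}

\section{Bounding a path and completing the argument}\label{sec:path}

\begin{proposition}[Bound on one path]\label{prop:path}
If $n\ge\jt$, then every $\gamma\in\Gamma_n$ satisfies
\[
\norm{\Pi_qO_\gamma\Pi_q}\le\pa{Cq\jt^{d-1}}^n\norm{A_Y}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The weights.} Let $\lambda=1/(q\jt^{d-1})\le1$. Let $\phi(a)=1/(1+e^a)$, with $\phi(+\infty)=0$. This function is decreasing and satisfies $|\phi''|\le|\phi'|$. Hence $|\phi'(b)|\le e^{|a-b|}|\phi'(a)|$, and
\begin{equation}\label{eq:phi}
|\phi(a)-\phi(b)|\le-2\phi'(a)\qquad\text{for }|a-b|\le1.
\end{equation}
For $j\ge1$, define
\begin{align*}
\theta_j(s,x)&=\min\big\{\dist(x,Z_k)-v(s_k-s):\ k\in\{j,j+2,j+4,\dots\},\ k\le n\big\},\\
f_j&=\lambda\,\phi(\theta_j)+\lambda\,\phi(\theta_{j+1}),
\end{align*}
where $\min\emptyset=+\infty$. In particular, $f_{n+1}=0$. Roughly speaking, $\phi(\theta_j)$ marks the sites from which a boson can still reach one of the hops $z_j,z_{j+2},\dots$. The two parities are kept apart because \eqref{eq:far} says nothing about consecutive hops.

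On each component of $G$, either $\theta_j\equiv+\infty$, or $\partial_s\theta_j=v$ and $|\theta_j(s,x)-\theta_j(s,y)|\le\dist(x,y)$. By \eqref{eq:phi}, each $\phi(\theta_j)$ satisfies \eqref{eq:adm}. Hence each $f_j$ is admissible.

\smallskip
\emph{Step 2: Each hop costs $C/\lambda$.} Let $1\le j\le n$. Since $\theta_j\le\theta_{j+2}$, we have
\[
f_j-f_{j+1}=\lambda\big(\phi(\theta_j)-\phi(\theta_{j+2})\big)\ge0.
\]
For $x\in Z_j$ we have $\theta_j(s_j,x)\le0$, while $\theta_{j+2}(s_j,x)>1$ by \eqref{eq:far}. Therefore
\[
f_j(s_j,x)-f_{j+1}(s_j,x)\ge\lambda\big(\phi(0)-\phi(1)\big)\ge\lambda/5\qquad\text{for }x\in Z_j.
\]
Applying Lemma \ref{lem:hop} and then Proposition \ref{prop:transport} to \eqref{eq:nested}, we get
\[
\norm{O_j}_{f_j(s_j)}\le\frac{20eJ}\lambda\big\|\tau^{\Omega_j}_{s_j,s_{j+1}}O_{j+1}\big\|_{f_{j+1}(s_j)}\le\frac{20eJ}\lambda\norm{O_{j+1}}_{f_{j+1}(s_{j+1})}.
\]
We iterate this and use Proposition \ref{prop:transport} once more on $[0,s_1]$. As $f_{n+1}=0$, the result is $\norm{O_\gamma}_{f_1(0)}\le(20eJ/\lambda)^n\norm{A_Y}$. Since $\|e^{\hat f}\Pi_q\|=\exp(q\sum_xf(x))$ for $f\ge0$, it follows that
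\begin{equation}\label{eq:onepath}
\norm{\Pi_qO_\gamma\Pi_q}\le\pa{\frac{20eJ}\lambda}^n\exp\Big(2q\sum_xf_1(0,x)\Big)\norm{A_Y}.
\end{equation}

\smallskip
\emph{Step 3: The volume of the tube.} Pick $x_k\in Z_k$ and put $\sigma_k=3k+vs_k$. By \eqref{eq:near}, $\dist(x_j,x_k)\le|\sigma_j-\sigma_k|$. All $\sigma_k$ lie in $[0,3n+vt]$. As $n\ge\jt$, this interval is covered by at most $Cn/\jt$ intervals of length $\jt$. For each of them that contains some $\sigma_k$, select one such $x_k$. The selected sites form a set $X$ with $|X|\le Cn/\jt$, and every site of every $Z_k$ is within distance $\jt+1$ of $X$. Consequently
\[
\theta_j(0,x)\ge\dist(x,X)-R,\qquad R=\jt+1+vt\le C\jt.
\]
Using $\phi(a)\le\min(1,e^{-a})$ and \eqref{eq:vol}, we obtain
\[
\sum_xf_1(0,x)\le2\lambda\sum_{m\ge0}e^{1-m}\,\big|\{x:\dist(x,X)\le R+m\}\big|\le C\lambda|X|R^d\le C\lambda n\jt^{d-1}=\frac{Cn}q.
\]
So the exponential in \eqref{eq:onepath} is at most $e^{Cn}$, which proves the claim.
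\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=\lceil L/4\rceil$. If $C_0\ge\max(4,2v)$, then $n\ge\jt$ and $L\ge2vt$, so Propositions \ref{prop:expansion} and \ref{prop:path} apply. It remains to bound the measure of $\Gamma_n$.

Fix times $0\le s_1\le\dots\le s_n\le t$. By \eqref{eq:vol}, there are at most $C|Y|\langle L\rangle^d$ choices of $Z_1$. Given $Z_j$, by \eqref{eq:vol} and \eqref{eq:near} there are at most $C(1+v(s_{j+1}-s_j))^d\le Ce^{dv(s_{j+1}-s_j)}$ choices of $Z_{j+1}$. The set of ordered times has volume $t^n/n!$. Since $t\le n$, $L\le4n$, and $n!\ge(n/e)^n$,
\[
\int_{\Gamma_n}1\le|Y|\langle L\rangle^d\,C^ne^{dvt}\,\frac{t^n}{n!}\le|Y|\pa{\frac{Ct}L}^n.
\]
The two propositions now give
\[
\norm{\Pi_q\pa{\tau_{0,t}A_Y-\tau^L_{0,t}A_Y}\Pi_q}\le|Y|\norm{A_Y}\pa{\frac{C_1q\jt^{d-1}t}L}^n,
\]
with $C_1$ depending only on $d,D,J$. Take $C_0=\max(4,2v,C_1)$. Then the fraction is at most $1$, so the exponent $n$ may be lowered to $L/4$. This proves \eqref{eq:main}.
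\end{proof}

\section{Proof of Corollary \ref{cor:density}}\label{sec:cor}

In this section, constants may also depend on $\kappa$ and $K$. We normalize $\norm{A_Y}=1$ and put $a=L/(eC_0\jt^d)$. For $C_p$ large, we have $a\ge1$. For $k\ge0$ let
\[
L_k=2^kL,\qquad q_k=\lfloor2^ka\rfloor,\qquad B_k=\tau^{L_{k+1}}_{t,0}A_Y-\tau^{L_k}_{t,0}A_Y.
\]
For large $k$, the set $[Y]_{DL_k}$ is the union of the components of $G$ that meet $Y$, and then $\tau^{L_k}_{t,0}A_Y=\tau_{t,0}A_Y$. Hence $\tau_{t,0}A_Y-\tau^L_{t,0}A_Y=\sum_kB_k$, and the sum is finite.

The operator $B_k$ has norm at most $2$ and is supported on $X_k=[Y]_{D(L_{k+1}+1)}$. Let $P_k=\Pi_{q_k}(X_k)$. By the tensor product structure and Theorem \ref{thm:main}, applied to the Hamiltonian $H^{L_{k+1}}$,
\[
\norm{P_kB_kP_k}=\norm{\Pi_{q_k}B_k\Pi_{q_k}}\le|Y|e^{-L_k/4}.
\]
By \eqref{eq:density}, Markov's inequality, and \eqref{eq:vol},
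\[
\tr\big(\rho(1-P_k)\big)\le|X_k|Ke^{-(q_k+1)^\kappa}\le C|Y|L_k^d\,e^{-(2^ka)^\kappa}.
\]
As in \cite{EL26}, we split $B_k=P_kB_kP_k+(1-P_k)B_k+P_kB_k(1-P_k)$ and use H\"older's inequality:
\[
\norm{\rho^{1/2}B_k\rho^{1/2}}_1\le\norm{P_kB_kP_k}+4\Big(\tr\big(\rho(1-P_k)\big)\Big)^{1/2}.
\]
We sum over $k$, using $(2^ka)^\kappa\ge a^\kappa+2^{k\kappa}-1$. This gives
\begin{align*}
\norm{\rho^{1/2}\pa{\tau_{t,0}A_Y-\tau^L_{t,0}A_Y}\rho^{1/2}}_1&\le C|Y|\pa{e^{-L/4}+L^{d/2}e^{-a^\kappa/2}}\\
&\le C|Y|\pa{e^{-L/4}+\jt^{d^2/2}e^{-a^\kappa/4}}.
\end{align*}
If $C_p$ is large enough, then $L\ge4p\ln|t|$ and $a^\kappa\ge(4p+2d^2)\ln|t|$ for all $|t|\ge2$. The right side is then at most $C|Y||t|^{-p}$. \qed

\section*{AI declaration}
This paper, including its proofs, was produced by an AI system (Claude). It has not been refereed.

\end{document}
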